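\documentclass[11pt]{article}
\usepackage[margin=2.25cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\dchi}{\vec{\chi}}
\newcommand{\dom}{\vec{\omega}}
\newcommand{\pod}{\mathrm{pod}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Digraphs of bounded twin-width are polynomially $\dchi$-bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dichromatic number $\dchi(D)$ and the clique number $\dom(D)$ of a digraph $D$ are the smallest chromatic number and the smallest clique number of a backedge graph of $D$.
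Tang and Zhang showed that $\dchi$ is bounded by a function of $\dom$ in tournaments of bounded twin-width.
Aubian and Coulomb asked whether this function can be a polynomial, and whether any such function exists for digraphs of bounded twin-width.

We answer both questions affirmatively: every digraph $D$ of twin-width at most $d$ satisfies $\dchi(D)\le \dom(D)^{2d+2}$.
The exponent is optimal up to an additive constant, as we construct oriented graphs of twin-width at most $d$ that require exponent $2d-2$.
We also disprove the conjecture of Aboulker et al.\ that poset tournaments are $\dchi$-bounded.
\end{abstract}

\noindent\textbf{Keywords:} digraph, tournament, dichromatic number, clique number, twin-width, partial order

\noindent\textbf{2020 Mathematics Subject Classification:} 05C15, 05C20, 05C69, 05C75, 06A07

\section{Introduction}

A recurring task in structural graph theory is to decide when the number of colours needed for a graph is controlled by the size of its cliques.
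Classes in which the chromatic number $\chi$ is at most a function of the clique number $\omega$ are called $\chi$-bounded.
The quality of the function is a separate matter, since some hereditary $\chi$-bounded classes admit no polynomial bound~\cite{BDW}.

Two developments of this theme meet in the present paper.
The first concerns \emph{twin-width}, a parameter of graphs and other binary structures introduced by Bonnet, Kim, Thomass\'e, and Watrigant~\cite{TW1}.
Graphs of bounded twin-width were shown to be $\chi$-bounded in~\cite{TW3}, with an exponential function.
Pilipczuk and Soko{\l}owski~\cite{PS} obtained a quasi-polynomial function, and Bourneuf and Thomass\'e~\cite{BT} a polynomial one.

The second concerns \emph{directed graphs}.
The role of $\chi$ is played there by the dichromatic number $\dchi$ of Neumann-Lara~\cite{NL}, the least number of acyclic sets covering the vertices.
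The role of $\omega$ is played by the clique number $\dom$, studied by Aboulker, Aubian, Charbit, and Lopes~\cite{AACL}: one orders the vertices so that the graph formed by the backward arcs has the smallest possible clique number.
Polynomial bounds on $\dchi$ in terms of $\dom$ are known for substitution closures of classes of tournaments with bounded dichromatic number~\cite{POD} and for crossing tournaments~\cite{CFKMS}.

It was conjectured in~\cite{AACL} that $\dchi$ is bounded by a function of $\dom$ in tournaments of bounded twin-width, and Tang and Zhang~\cite{TZ} recently proved this.
Aubian and Coulomb~\cite[Problem~7.5]{AC} asked for two strengthenings:
\begin{center}
Are tournaments of bounded twin-width polynomially $\dchi$-bounded?\\
Are digraphs of bounded twin-width $\dchi$-bounded?
\end{center}
The undirected theorems cannot simply be applied to a backedge graph, because the ordering that defines it may be unrelated to the structure certifying small twin-width.
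For instance, transitive tournaments have twin-width $0$, but their backedge graphs are all the permutation graphs, which have unbounded twin-width~\cite{TW1}.

In this paper, we answer both questions and determine the best degree of the polynomial for digraphs up to an additive constant.
Section~\ref{sec:framework} sets up the notions involved.
Section~\ref{sec:lower} contains the constructions, and Section~\ref{sec:upper} the upper bound and its applications.
Our results are the following.
\begin{itemize}
\item Every digraph $D$ of twin-width at most $d$ satisfies $\dchi(D)\le\dom(D)^{2d+2}$. The reason is that its arcs can be partitioned into $2d+2$ partial orders (Theorem~\ref{thm:main}).
\item The exponent cannot be lowered below $2d-2$ for oriented graphs, nor below $d-1$ for tournaments (Theorems~\ref{thm:lower} and~\ref{thm:lower-tournaments}).
\item There are poset tournaments with $\dom\le 2$ and arbitrarily large dichromatic number (Theorem~\ref{thm:poset}). This refutes a conjecture of Aboulker et al.~\cite[Conjecture~14]{POD}.
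\end{itemize}
Some remaining questions are collected in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$.
A \emph{digraph} $D$ consists of a finite nonempty vertex set $V(D)$ and a set $A(D)$ of ordered pairs of distinct vertices, called \emph{arcs}.
We write $u\to v$ if $(u,v)$ is an arc, and call $u$ and $v$ \emph{adjacent} if $u\to v$ or $v\to u$.
Two opposite arcs are allowed, and they form a directed cycle.
A digraph without opposite arcs is an \emph{oriented graph}, and an oriented graph in which every two vertices are adjacent is a \emph{tournament}.
A class of digraphs is \emph{hereditary} if it is closed under isomorphism and under taking induced subdigraphs.

A set of vertices is \emph{acyclic} if the subdigraph it induces has no directed cycle.
A \emph{dicolouring} is a colouring of the vertices in which every colour class is acyclic.
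The \emph{dichromatic number} $\dchi(D)$ is the least number of colours in a dicolouring of $D$.
By a \emph{partial order} we always mean a strict one, that is, an irreflexive and transitive set of ordered pairs, possibly empty.
An \emph{ordering} of $D$ is a linear order on $V(D)$.

Two disjoint nonempty sets $X,Y\subseteq V(D)$ are \emph{homogeneous} if each of $X\times Y$ and $Y\times X$ is either contained in $A(D)$ or disjoint from it.
Otherwise, $X$ is \emph{red} to $Y$.
The \emph{width} of a partition of $V(D)$ is the largest number of parts to which a single part is red.
A \emph{contraction sequence} of $D$ is a sequence of partitions of $V(D)$ that starts with the partition into singletons, ends with $\{V(D)\}$, and proceeds by merging two parts at a time.
Its width is the largest width of its partitions.
The \emph{twin-width} of $D$ is the least width of a contraction sequence of $D$.
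A sequence of partitions \emph{respects} an ordering if all its parts are intervals of that ordering.

\section{The framework}\label{sec:framework}

In Section~\ref{sec:backedge}, we define the clique number of a digraph and the exponent of a class.
In Section~\ref{sec:mirsky}, we recall how a cover of the arcs by partial orders bounds the exponent.

\subsection{Backedge graphs, clique number, and exponents}\label{sec:backedge}

Let $<$ be an ordering of a digraph $D$.
The \emph{backedge graph} $D^{<}$ is the undirected graph on $V(D)$ in which two vertices $u<v$ form an edge if and only if $v\to u$.
The \emph{clique number} of $D$ is
\[\dom(D)=\min_{<}\,\omega(D^{<})\,,\]
where $<$ ranges over all orderings of $D$.
An independent set of $D^{<}$ is acyclic in $D$, so
\begin{equation}\label{eq:backedge}
\dchi(D)\le\chi(D^{<})\qquad\text{for every ordering $<$ of $D$.}
\end{equation}

A class $\mathcal D$ of digraphs is \emph{$\dchi$-bounded} if there is a function $f$ with $\dchi(D)\le f(\dom(D))$ for all $D\in\mathcal D$, and \emph{polynomially $\dchi$-bounded} if $f$ can be chosen to be a polynomial.
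The \emph{exponent} of $\mathcal D$ is the infimum of the real numbers $r\ge0$ for which there is a constant $C$ such that $\dchi(D)\le C\,\dom(D)^r$ for all $D\in\mathcal D$.
It is infinite if there is no such $r$.
Both questions of Aubian and Coulomb are settled by a finite answer to the following one.

\begin{question}\label{q:main}
What is the exponent of the class of digraphs of twin-width at most $d$?
\end{question}

\subsection{Polynomial bounds via partial orders}\label{sec:mirsky}

Following Aboulker et al.~\cite{POD}, we denote by $\pod(D)$ the least number of partial orders whose union is $A(D)$.
The use of this parameter to obtain polynomial $\dchi$-boundedness is due to them.
We include the argument, which is that of Mirsky's theorem~\cite{Mirsky}.

\begin{proposition}\label{prop:mirsky}
If $\pod(D)\le k$, then $\chi(D^{<})\le\omega(D^{<})^k$ for every ordering $<$ of $D$.
Consequently, $\dchi(D)\le\dom(D)^k$.
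\end{proposition}

\begin{proof}
Let $A(D)=P_1\cup\dots\cup P_k$, where each $P_i$ is a partial order, and put
\[Q_i=\{(v,u)\in P_i\colon u<v\}\,.\]
Being the intersection of two partial orders, $Q_i$ is a partial order, and its chains are cliques of $D^{<}$.
Let $h_i(v)$ be the largest number of elements in a chain of $Q_i$ starting at $v$.
Then $1\le h_i(v)\le\omega(D^{<})$, and $h_i(v)>h_i(u)$ whenever $(v,u)\in Q_i$.
Every edge of $D^{<}$ comes from some $Q_i$, so $v\mapsto(h_1(v),\dots,h_k(v))$ is a proper colouring of $D^{<}$.
For the last assertion, choose an ordering attaining $\dom(D)$ and apply~\eqref{eq:backedge}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Our lower bounds for twin-width come from a transformation that multiplies the dichromatic number by $t^2$ and adds less than $2t$ to the clique number, at the cost of one unit of twin-width.
We analyse it in Section~\ref{sec:transformation} and iterate it in Section~\ref{sec:iterate}.
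Poset tournaments are treated in Section~\ref{sec:poset}.

\subsection{Increasing twin-width by 1}\label{sec:transformation}

The transformation arranges copies of a digraph along a tree so that some branch carries many colours.
This is the device behind the twincut graphs of Bonnet et al.~\cite{twincut}.
It is then nested several times, each time with a small increase of the clique number, much as in the constructions of Krawczyk and Walczak~\cite{KW}.
The feature specific to digraphs is that $t^2$ nested levels can be ordered so that a clique meets fewer than $2t$ of them.

Fix an oriented graph $H$ and a positive integer $n$, and put $m=\dchi(H)$ and $N=nm$.
Let $H^*$ be the oriented graph on $V(H)\times\{0,\dots,N\}$ in which $(u,a)\to(v,b)$ if either $u\to v$ in $H$, or $u=v$ and $a<b$.
The sets $W_v=\{v\}\times\{0,\dots,N\}$ are the \emph{blocks} of $H^*$.

A \emph{marked digraph} is a pair $(J,L)$, where $J$ is a digraph and $L\subseteq V(J)$ is the set of \emph{marked} vertices.
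Its \emph{expansion} is the marked digraph obtained as follows.
\begin{itemize}
\item Take one copy of $H^*$, called the \emph{root}, and a copy $(J_{v,i},L_{v,i})$ of $(J,L)$ for each $v\in V(H)$ and $i\in[N]$, all pairwise disjoint.
\item For all $v$ and $i$ and every $y\in L_{v,i}$, add the arcs $y\to(v,a)$ for $a<i$, and the arcs $(v,a)\to y$ for $a\ge i$, where $(v,a)$ is taken in the root.
\item Mark precisely the vertices of the sets $L_{v,i}$.
\end{itemize}
Let $F_1=H^*$.
For $1\le g<n$, let $F_{g+1}$ be obtained from $(F_g,V(F_g))$ by performing $m$ consecutive expansions and then forgetting the marks.
We put $s_n(H)=F_n$.
This is again an oriented graph.

\begin{lemma}\label{lem:chi}
We have $\dchi(s_n(H))\ge n\cdot\dchi(H)$.
\end{lemma}

\begin{proof}
We prove by induction on $g$ that every dicolouring of $F_g$ with at most $N$ colours uses at least $gm$ colours.
For $g=n$, this gives the lemma.
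The case $g=1$ holds because $H^*$ contains $H$.

Consider a dicolouring of $F_{g+1}$ with at most $N$ colours.
We descend through the $m$ expansions, starting with the last one, and select distinct colours $c_1,\dots,c_m$.
At step $j$, consider the root of the current expansion.
Each of its blocks $W_v$ has $N+1$ vertices, so some colour $c(v)$ occurs twice in $W_v$.
Choosing a vertex of colour $c(v)$ from each block $W_v$ gives a copy of $H$.
Hence $c$ is a dicolouring of $H$, and it takes at least $m$ values.
We can therefore choose $v$ with $c(v)\notin\{c_1,\dots,c_{j-1}\}$, and we set $c_j=c(v)$.

Let $(v,a)$ and $(v,b)$, with $a<b$, have colour $c_j$.
Every $y\in L_{v,b}$ lies on the directed triangle
\[(v,a)\to(v,b)\to y\to(v,a)\,,\]
so $c_j$ does not occur in $L_{v,b}$.
We continue in $(J_{v,b},L_{v,b})$.

The marked sets visited in this process are nested, and the last of them is the vertex set of a copy of $F_g$.
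That copy avoids $c_1,\dots,c_m$, and by induction it uses at least $gm$ colours.
Thus at least $(g+1)m$ colours are used in total.
\end{proof}

Every digraph arising in the construction is partitioned into copies of $H^*$, namely the copies of $F_1$ and the roots.
We call them \emph{cells}.
A copy of $F_1$ has \emph{level} $1$, and a root created in passing from $F_g$ to $F_{g+1}$ has level $g+1$.
Levels are preserved by copying, and a vertex has the level of its cell.

\begin{observation}\label{obs:levels}
The following hold in $s_n(H)$.
\begin{enumerate}[label=(\roman*)]
\item Adjacent vertices of the same level lie in the same cell.
\item If two vertices of a cell are adjacent to a common vertex of lower level, then they lie in the same block.
\item If $x,y,z$ are pairwise adjacent and both $y$ and $z$ have lower level than $x$, then $x\to y$ if and only if $x\to z$.
\end{enumerate}
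\end{observation}

\begin{proof}
An arc not contained in a cell was added in some expansion, between a vertex of the root and a marked vertex, and the latter has lower level.
This proves (i).
It also shows that if $x=(v,a)$ lies in the root of an expansion, then the vertices of lower level adjacent to $x$ are exactly those of $L_{v,1}\cup\dots\cup L_{v,N}$.
These unions are disjoint for distinct $v$, which proves (ii).
Finally, distinct copies $J_{v,i}$ have no arcs between them.
So in (iii), the vertices $y$ and $z$ belong to the same set $L_{v,i}$, and they are joined to $x$ in the same direction.
\end{proof}

Let $\prec$ be an ordering of $H$.
An ordering of a digraph arising in the construction is \emph{$\prec$-admissible} if it is lexicographic on every cell: within a cell, $(u,a)$ precedes $(v,b)$ if either $u\prec v$, or $u=v$ and $a<b$.

\begin{lemma}\label{lem:omega}
Let $\prec$ be an ordering of $H$, and let $w=\omega(H^{\prec})$.
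\begin{enumerate}[label=(\alph*)]
\item Every $\prec$-admissible ordering $<$ satisfies $\omega(s_n(H)^{<})\le w+n-1$.
\item If $n=t^2$ for a positive integer $t$, then some $\prec$-admissible ordering $<$ satisfies $\omega(s_n(H)^{<})\le w+2t-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $<$ be $\prec$-admissible.
In the backedge graph, every block is an independent set, and every cell has clique number $w$.
Let $K$ be a nonempty clique, and let $g_1>\dots>g_p$ be the levels that it meets.
By Observation~\ref{obs:levels}(i), the vertices of $K$ of any one level lie in one cell, so at most $w$ of them have level $g_p$.
For $j<p$, the vertices of $K$ of level $g_j$ lie in one block by Observation~\ref{obs:levels}(ii), so there is only one of them, say $x_j$.
Therefore
\begin{equation}\label{eq:clique}
|K|\le w+p-1\,,
\end{equation}
and (a) follows from $p\le n$.

For (b), let $\pi$ be a permutation of $[t^2]$ with no monotone subsequence of length $t+1$, such as
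\[t,\,t-1,\dots,1,\quad 2t,\,2t-1,\dots,t+1,\quad\dots,\quad t^2,\,t^2-1,\dots,t^2-t+1\,.\]
Choose a $\prec$-admissible ordering in which the vertices of level $g$ precede those of level $g'$ whenever $\pi(g)<\pi(g')$, and let $K$ be as above.

Fix $j<p$.
By Observation~\ref{obs:levels}(iii), the arcs between $x_j$ and the vertices of $K$ of lower level either all leave $x_j$ or all enter $x_j$.
All these arcs point backwards.
In the first case, $\pi(g_j)>\pi(g_l)$ for all $l>j$, and in the second case, $\pi(g_j)<\pi(g_l)$ for all $l>j$.
Hence the indices $j$ falling under any one of the two cases, together with $p$, determine a monotone subsequence of $\pi$.
Each case thus occurs at most $t-1$ times.
So $p-1\le 2t-2$, and~\eqref{eq:clique} gives (b).
\end{proof}

It remains to bound the twin-width.
We keep track of an ordering as well, for later use with tournaments.

\begin{lemma}\label{lem:tww}
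Suppose that $H$ has a contraction sequence of width at most $d$ that respects an ordering~$\prec$.
Let $d'=2$ if $H$ has one vertex, and $d'=\max\{d+1,3\}$ otherwise.
Then $s_n(H)$ has a contraction sequence of width at most $d'$ that respects a $\prec$-admissible ordering.
\end{lemma}

\begin{proof}
Throughout the proof, empty parts and merges involving them are ignored.
Let $(J,L)$ be a marked digraph arising in the construction, and let $R=V(J)\setminus L$.
Note that $L$ and $R$ are unions of cells.
Call $(J,L)$ \emph{good} if the singletons can be merged, two parts at a time, into the partition $\{R,L\}$, through partitions of width at most $d'$ that respect a common $\prec$-admissible ordering.
Every part in such a sequence is contained in $R$ or in $L$.

The pair $(F_1,V(F_1))$ is good: first merge the vertices of each block in increasing order, which creates no red pairs, and then follow the sequence of $H$.
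Also, if $(J,L)$ is good, then one more merge shows that $(J,V(J))$ is good.
So it suffices to prove that the expansion of a good pair $(J,L)$ is good.

Put $R_{v,i}=V(J_{v,i})\setminus L_{v,i}$.
We order the expansion by listing first the root, lexicographically, then the sets $R_{v,i}$, and then the sets $L_{v,i}$.
Both families of sets are listed in the lexicographic order of $(v,i)$, and each set keeps the ordering inherited from $J$.
This ordering is $\prec$-admissible.
We now merge parts in four phases.

\emph{Phase 1.}
For each copy $J_{v,i}$ in turn, follow the sequence of $(J,L)$.
A part inside $J_{v,i}$ has no arcs to or from other copies.
It lies in $R_{v,i}$ or in $L_{v,i}$, so it is homogeneous with every vertex of the root.
Hence the width stays at most $d'$.

In the next two phases, each part will be a subset of the root, a union of sets $L_{v,i}$, or a union of sets $R_{v,i}$.
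We speak of $W$-parts, $L$-parts, and $R$-parts, respectively.
There are no arcs between two $L$-parts, between two $R$-parts, or between a $W$-part and an $R$-part.
An $L$-part and an $R$-part can be red only if they involve a common index $(v,i)$.

\emph{Phase 2.}
Treat each $v\in V(H)$ in turn, writing
\[W^i=\{(v,0),\dots,(v,i)\},\qquad L^i=L_{v,1}\cup\dots\cup L_{v,i},\qquad R^i=R_{v,1}\cup\dots\cup R_{v,i}\,.\]
For $i=1,\dots,N$, merge $W^{i-1}$ with $\{(v,i)\}$ and then, if $i<N$, merge $R^i$ with $R_{v,i+1}$ and after that $L^i$ with $L_{v,i+1}$.

Any two $W$-parts are homogeneous in this phase, since each is an interval of a block.
The set $W^i$ is homogeneous with $L_{v,j}$ for every $j>i$.
A vertex $(v,a)$ with $a>i$ is homogeneous with $L^i$, with $L^{i+1}$, and with every $L_{v,j}$.
Hence, among the parts associated with $v$, the only possible red pair of a $W$-part and an $L$-part consists of the parts containing $(v,0)$ and $L_{v,1}$.
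Moreover, each $L$-part is red to at most one $R$-part, and each $R$-part is red to at most two $L$-parts.
So the width stays at most $2$.

\emph{Phase 3.}
For $X\subseteq V(H)$, let $W_X$, $L_X$, and $R_X$ be the unions of the sets $W_v$, $L_{v,i}$, and $R_{v,i}$, respectively, over $v\in X$ and $i\in[N]$.
The current parts are these sets for the singletons $X$.
Follow the sequence of $H$.
Whenever it merges $X$ with $Y$, merge $R_X$ with $R_Y$, then $L_X$ with $L_Y$, and then $W_X$ with $W_Y$.

Parts $W_X$ and $W_{X'}$ are red exactly when $X$ and $X'$ are red in $H$.
Every other red pair has the form $W_X,L_{X'}$ or $L_X,R_{X'}$ with $X\cap X'\neq\emptyset$.
By the order of the three merges, a $W$-part is red to at most one $L$-part, an $L$-part is red to at most two $W$-parts and one $R$-part, and an $R$-part is red to at most two $L$-parts.
So the width stays at most $\max\{d+1,3\}$.
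If $H$ has one vertex, then this phase is void.

\emph{Phase 4.}
Merge $W_{V(H)}$ with $R_{V(H)}$.
This leaves the partition into unmarked and marked vertices, which has width at most $1$.

In Phase 1, all parts are intervals because $(J,L)$ is good, and every later merge joins two consecutive intervals.
Hence the expansion is good.
\end{proof}

\subsection{The exponent grows with the twin-width}\label{sec:iterate}

For a positive integer $n$, let $H_0$ be the one-vertex digraph, and let $H_k=s_n(H_{k-1})$ for $k\ge1$.
By induction, Lemmas~\ref{lem:chi} and~\ref{lem:tww} show that $\dchi(H_k)\ge n^k$ and that $H_k$ has twin-width at most $k+1$.

\begin{theorem}\label{thm:lower}
For all integers $d\ge2$ and $t\ge1$, there is an oriented graph $D$ of twin-width at most $d$ with $\dom(D)\le 2dt$ and $\dchi(D)\ge t^{2d-2}$.
\end{theorem}

\begin{proof}
Take $n=t^2$ and $D=H_{d-1}$.
Only the clique number remains to be checked.
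Applying Lemma~\ref{lem:omega}(b) to an ordering that attains $\dom(H_{k-1})$, we get $\dom(H_k)\le\dom(H_{k-1})+2t-2$.
Hence $\dom(D)\le1+(d-1)(2t-2)\le2dt$.
\end{proof}

The ordering used in this proof need not be respected by the contraction sequence.
Using one that is respected, we lose half of the exponent but can pass to tournaments.

\begin{theorem}\label{thm:lower-tournaments}
For all integers $d\ge2$ and $n\ge1$, there is a tournament $T$ of twin-width at most $d$ with $\dom(T)\le dn$ and $\dchi(T)\ge n^{d-1}$.
\end{theorem}

\begin{proof}
Let $D=H_{d-1}$.
Repeated application of Lemmas~\ref{lem:tww} and~\ref{lem:omega}(a) yields a contraction sequence of $D$ of width at most $d$ that respects an ordering $<$ with
\[\omega(D^{<})\le1+(d-1)(n-1)\le dn\,.\]
Let $T$ be obtained from $D$ by adding the arc $u\to v$ for all nonadjacent $u<v$.
Then $T^{<}=D^{<}$ and $\dchi(T)\ge\dchi(D)\ge n^{d-1}$.

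Let $X$ and $Y$ be two parts of a partition in the sequence that are homogeneous in $D$.
If $D$ has an arc between them, then no arc is added between them.
Otherwise, all the added arcs have the same direction, because $X$ and $Y$ are disjoint intervals.
So $X$ and $Y$ are homogeneous in $T$, and the sequence has width at most $d$ in $T$.
\end{proof}

\subsection{Poset tournaments are not \texorpdfstring{$\dchi$}{chi}-bounded}\label{sec:poset}

A \emph{poset tournament} is a tournament that has an ordering in which the forward arcs form a partial order.
The notion is due to Chudnovsky, Kim, Liu, Seymour, and Thomass\'e~\cite{CKLST}.
Aboulker et al.~\cite{POD} conjectured that these tournaments are $\dchi$-bounded, and proved it when the partial order has bounded dimension.
We refute the conjecture using the following result.
Recall that the \emph{cover graph} of a partial order joins two comparable elements if no element lies strictly between them. It is always triangle-free.

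\begin{theorem}[K\v{r}\'{\i}\v{z} and Ne\v{s}et\v{r}il~\cite{KN}]\label{thm:KN}
For every integer $k$, there is a partial order on a finite set that is the intersection of two linear orders and whose cover graph has chromatic number at least $k$.
\end{theorem}

\begin{theorem}\label{thm:poset}
For every positive integer $k$, there is a poset tournament $T$ with $\dom(T)\le2$ and $\dchi(T)\ge k$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:KN}, there are linear orders $<_1$ and $<_2$ whose intersection $Q$ has a cover graph $G$ with $\chi(G)\ge2k$.
Let $T$ be the tournament with $T^{<_2}=G$.
Then $\dom(T)\le2$.
The arcs inside an acyclic set of $T$ form a linear order, so by Proposition~\ref{prop:mirsky} such a set induces a bipartite subgraph of $G$.
Hence $\dchi(T)\ge\chi(G)/2\ge k$.
(This step is a special case of an inequality of Nguyen, Scott, and Seymour~\cite{NSS}.)

We claim that $<_1$ certifies that $T$ is a poset tournament.
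Let $u<_1v$.
If $v<_2u$, then $u$ and $v$ are incomparable in $Q$, so $uv\notin E(G)$ and $v\to u$.
If $u<_2v$, then $(u,v)\in Q$, and $u\to v$ holds exactly when $uv\notin E(G)$.
Thus the forward arcs with respect to $<_1$ are the pairs $(u,v)\in Q$ that have an element of $Q$ strictly between them.
This relation is transitive.
\end{proof}

\section{Upper bounds}\label{sec:upper}

We now show that the oriented graphs of Theorem~\ref{thm:lower} are close to the worst possible.
By Proposition~\ref{prop:mirsky}, it is enough to cover the arcs of a digraph of small twin-width by few partial orders.

\subsection{Hierarchies}

A \emph{hierarchy} of a digraph $D$ is a rooted tree whose leaves are the vertices of $D$ and in which every other node has exactly two children.
We identify each node with the set of leaves below it, so that any two nodes are nested or disjoint.
The children of a node $Z$ are denoted by $Z^0$ and $Z^1$, in an arbitrary but fixed order.
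For distinct vertices $u$ and $v$, we denote by $u\wedge v$ the smallest node containing both.

Let $X\subsetneq Z$ be nodes.
We say that $Z$ is \emph{active} at $X$ if the child of $Z$ disjoint from $X$ contains a vertex $u$ such that $\{u\}$ is red to $X$.
The \emph{load} of the hierarchy is the largest number of nodes that are active at a single node.

\begin{lemma}\label{lem:load}
Every digraph of twin-width at most $d$ has a hierarchy of load at most $d$.
\end{lemma}

\begin{proof}
Take a contraction sequence of width at most $d$.
Its parts are the nodes of a hierarchy, the children of a part being the two parts that were merged to create it.
Fix a node $X$ and a partition $\mathcal P$ of the sequence with $X\in\mathcal P$.

Let $Z$ be active at $X$, as witnessed by a vertex $u$ in the child $Z'$ of $Z$ disjoint from $X$.
Let $Y_Z$ be the part of $\mathcal P$ containing $u$.
Then $Y_Z$ is red to $X$.
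The nodes $Y_Z$ and $Z'$ intersect, so they are nested.
Every node properly containing $Z'$ contains $X$, and hence $Y_Z\subseteq Z'$.
It follows that $Z$ is the smallest node containing $X\cup Y_Z$.
So the map $Z\mapsto Y_Z$ is injective, and at most $d$ nodes are active at $X$.
\end{proof}

\subsection{From hierarchies to partial orders}

The next proof combines two known principles.
The first is greedy colouring along a reversed contraction sequence~\cite{TW3}.
The second is that transitivity is preserved by substitution, which was applied to tournaments in~\cite{POD}.
Here the greedy colouring serves to sort the arcs into classes, each of which behaves as if it were built by substitution.

\begin{lemma}\label{lem:orders}
If a digraph $D$ has a hierarchy of load at most $d$, then $A(D)$ is the union of $2d+2$ pairwise disjoint partial orders.
\end{lemma}

\begin{proof}
Process the nodes from the root downwards, and give each node $X$ a colour $c(X)\in[d+1]$ different from the colours of all nodes active at $X$.
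For $i\in[d+1]$ and $\varepsilon\in\{0,1\}$, let
\[P_{i,\varepsilon}=\{(u,v)\in A(D)\colon c(u\wedge v)=i\text{ and }u\in(u\wedge v)^{\varepsilon}\}\,.\]
Every arc belongs to exactly one of these $2d+2$ sets, and each of them is irreflexive.
We show that each is transitive.

Let $(u,v),(v,w)\in P_{i,\varepsilon}$, and put $Y=u\wedge v$ and $Z=v\wedge w$.
Then
\[u\in Y^{\varepsilon},\qquad v\in Y^{1-\varepsilon}\cap Z^{\varepsilon},\qquad w\in Z^{1-\varepsilon}\,.\]
The position of $v$ shows that $Y$ and $Z$ are distinct and nested.
As they have the same colour, the larger one is not active at the smaller one.

Suppose first that $Z\subsetneq Y$.
Then $Z\subseteq Y^{1-\varepsilon}$, so $u\neq w$ and $u\wedge w=Y$.
Since $Y$ is not active at $Z$, the sets $\{u\}$ and $Z$ are homogeneous.
Thus $u\to v$ implies $u\to w$, and $(u,w)\in P_{i,\varepsilon}$.

Suppose now that $Y\subsetneq Z$.
Then $Y\subseteq Z^{\varepsilon}$, so $u\neq w$ and $u\wedge w=Z$, with $u\in Z^{\varepsilon}$.
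Since $Z$ is not active at $Y$, the sets $\{w\}$ and $Y$ are homogeneous.
Thus $v\to w$ implies $u\to w$, and again $(u,w)\in P_{i,\varepsilon}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $D$ be a digraph of twin-width at most $d$.
Then $A(D)$ is the union of $2d+2$ pairwise disjoint partial orders, and $\chi(D^{<})\le\omega(D^{<})^{2d+2}$ for every ordering $<$ of $D$.
In particular,
\[\dchi(D)\le\dom(D)^{2d+2}\,.\]
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:load} and~\ref{lem:orders} with Proposition~\ref{prop:mirsky}.
\end{proof}

This settles both parts of~\cite[Problem~7.5]{AC}.
Letting $t$ and $n$ tend to infinity in Theorems~\ref{thm:lower} and~\ref{thm:lower-tournaments}, we also obtain an answer to Question~\ref{q:main} up to an additive constant.

\begin{corollary}\label{cor:exponent}
Let $d\ge2$.
The classes of digraphs and of oriented graphs of twin-width at most $d$ have exponents between $2d-2$ and $2d+2$.
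The class of tournaments of twin-width at most $d$ has exponent between $d-1$ and $2d+2$.
\end{corollary}

By Proposition~\ref{prop:mirsky}, the number of partial orders in Theorem~\ref{thm:main} cannot be lowered below $2d-2$ either.

\subsection{Some applications}

Geniet and Thomass\'e~\cite{GT} proved that a hereditary class of tournaments has bounded twin-width if and only if, for some constant $c$, it contains at most $c^n$ pairwise nonisomorphic $n$-vertex tournaments for every $n$.
So Theorem~\ref{thm:main} has a consequence that does not mention twin-width.

\begin{corollary}
Every hereditary class of tournaments that contains $2^{O(n)}$ tournaments on $n$ vertices, up to isomorphism, is polynomially $\dchi$-bounded.
\end{corollary}

The decomposition into partial orders also gives bounds for digraphs built from several digraphs of small twin-width.
Let $D_1,\dots,D_k$ be digraphs on a common vertex set $V$.
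A digraph on $V$ is a \emph{Boolean combination} of them if its arc set is obtained from $A(D_1),\dots,A(D_k)$ by unions, intersections, and complements.
Complements are taken in the set of ordered pairs of distinct vertices.

\begin{corollary}
If $D$ is a Boolean combination of $k\ge1$ digraphs of twin-width at most $d$, then $\pod(D)\le(4d+4)^k$.
Hence, for fixed $k$ and $d$, these digraphs are polynomially $\dchi$-bounded.
\end{corollary}

\begin{proof}
Let $D$ be a Boolean combination of $D_1,\dots,D_k$.
A digraph and its complement have the same homogeneous pairs, and so the same twin-width.
Applying Theorem~\ref{thm:main} to $D_j$ and its complement, we split the ordered pairs of distinct vertices into $4d+4$ partial orders, each contained in $A(D_j)$ or disjoint from it.
The common refinement of these $k$ partitions has at most $(4d+4)^k$ classes.
Each class is an intersection of partial orders, hence a partial order, and $A(D)$ is a union of classes.
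The last assertion follows from Proposition~\ref{prop:mirsky}.
\end{proof}

\section{Discussion and open problems}\label{sec:conclusion}

Corollary~\ref{cor:exponent} leaves a gap of $4$ for digraphs, and we do not know the exact exponent.
For tournaments, the gap is a factor of about $2$.
The saving in Lemma~\ref{lem:omega}(b) comes from interleaving copies that have no arcs between them.
Joining such copies by forward arcs can create many red pairs, so that argument does not carry over to tournaments.

\begin{question}
Is the exponent of the class of tournaments of twin-width at most $d$ equal to $d+O(1)$?
\end{question}

Given a contraction sequence and an ordering, the colouring in Theorem~\ref{thm:main} can be computed in polynomial time.
However, the number of colours depends on the ordering supplied.

\begin{question}
For fixed $d$, is there a polynomial-time algorithm that, given a digraph $D$ with a contraction sequence of width at most $d$, finds a dicolouring with $\dom(D)^{O(d)}$ colours?
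\end{question}

Finally, the counterexamples of Theorem~\ref{thm:poset} and the positive result of~\cite{POD} for bounded dimension leave room for a finer classification.

\begin{question}
For which classes of partial orders, closed under taking induced suborders, are the corresponding poset tournaments $\dchi$-bounded?
\end{question}

\end{document}
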